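\documentclass[12pt, leqno]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}

\title{Smooth and polynomial solutions to systems of linear inequalities on $\mathbb R^n$}
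\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a system of linear inequalities
\[
A(x)F(x)\leq f(x),\qquad x\in\R^n,
\]
where $A$ is a fixed semialgebraic matrix and $f$ is real analytic. We prove that, in every dimension, the system has a $C^\infty$ solution if and only if the jets of $f$ satisfy an explicit sequence of pointwise semialgebraic conditions. For $n\geq2$ and every finite $m$, no pointwise conditions on finite jets characterize $C^m$ solvability in general, even for polynomial $f$. In several variables, then, $m=\infty$ is the only regularity that admits a differential criterion. For semialgebraic $f$, there is a computable $r$ such that the existence of a $C^r$ solution implies that of a $C^\infty$ solution, and smooth solvability is decidable. The existence of a polynomial solution, on the other hand, is undecidable for one fixed polynomial matrix on $\R^2$. The same construction gives a finitely generated preordering in four variables whose membership problem is undecidable.
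\end{abstract}

\section{Introduction}

Let $n,M,N\geq1$, and let $A=(A_{ij})$ be an $N\times M$ matrix of semialgebraic functions on $\R^n$. The entries need not be continuous or bounded. Given a \emph{forcing} $f:\R^n\to\R^N$ and $m\in\{0,1,\ldots,\infty\}$, we want to know whether some $F\in C^m(\R^n,\R^M)$ satisfies
\begin{equation}\label{eq:system}
\sum_{j=1}^M A_{ij}(x)F_j(x)\leq f_i(x),\qquad x\in\R^n,\quad i=1,\ldots,N.
\end{equation}
No bound on $F$ at infinity is imposed. The model for an answer is the following theorem on equations.

\begin{theorem}[Fefferman--Luli \cite{FL1,FL2}]
For each finite $m$ there are finitely many linear differential operators $L_\nu$ with semialgebraic coefficients such that, for $f\in C^\infty(\R^n,\R^N)$, the equation $AF=f$ has a $C^m$ solution exactly when $L_\nu f=0$ for all $\nu$.
\end{theorem}

Luli and O'Neill \cite{LO} asked for an analogue for \eqref{eq:system}. They showed that finitely many linear differential inequalities do not suffice when $n\geq2$ and $m=0$. Jiang and Luli then treated $n=1$. For smooth forcings, they found a finite differential criterion when $m\leq2$, and used an example of Nagel and Rudin \cite{NR} to rule one out when $m\geq3$ \cite{JL1}. For Nash forcings, that is, smooth semialgebraic ones, they found a finite criterion for every finite $m$ \cite{JL2}. In higher dimensions, $C^m$ solvability for finite $m$ can be described by iterated Glaeser refinement \cite{JLO}, which involves limits over configurations of several points. We know of no differential criterion for general systems with $n\geq2$.

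To state our results we fix a broad notion of criterion. Let $\cP_k^N$ be the space of $\R^N$-valued polynomials of degree at most $k$ on $\R^n$, and let $J^k_yf\in\cP_k^N$ be the Taylor polynomial of $f$ at $y$. A \emph{pointwise criterion} for $C^m$ solvability, in a given class of forcings, is a family of sets $\cS_k(y)\subset\cP^N_k$ such that a forcing $f$ in the class admits a $C^m$ solution if and only if
\begin{equation}\label{eq:criterion}
J^k_yf\in\cS_k(y)\qquad\text{for all $y\in\R^n$ and all $k\geq1$.}
\end{equation}
Thus a pointwise criterion exists when every failure of solvability can be seen in one finite jet at one point. All the differential criteria above have this form. For smooth forcings, the example in \cite[Section 6]{JL1} excludes a pointwise criterion for all $3\leq m\leq\infty$. We therefore work with real analytic forcings.

For $v\in\R^M$ and $b\in\R^N$, measure the violation of the system by
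\begin{equation}\label{eq:Phi}
\Phi_A(x,v,b)=\max_{1\leq i\leq N}\frac{\bigl[\sum_jA_{ij}(x)v_j-b_i\bigr]_+}{1+\sum_j|A_{ij}(x)|}.
\end{equation}
Our criterion is given by the sets
\begin{equation}\label{eq:Sk}
\cS_k(y)=\bigl\{p\in\cP_k^N:\ \Phi_A(x,P(x),p(x))=o(|x-y|^k)\text{ for some }P\in\cP_k^M\bigr\}.
\end{equation}
Here the estimate is for $x\to y$, and it includes the requirement that the left side vanish at $x=y$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $A$ be a matrix of semialgebraic functions on $\R^n$. The sets \eqref{eq:Sk} are convex cones, and $\{(y,p):p\in\cS_k(y)\}$ is semialgebraic for each $k$. For every real analytic $f:\R^n\to\R^N$, the following are equivalent.
\begin{enumerate}
\item[(i)] The system \eqref{eq:system} has a $C^\infty$ solution.
\item[(ii)] It has a $C^m$ solution for every finite $m$.
\item[(iii)] The conditions \eqref{eq:criterion} hold.
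\item[(iv)] It has a real analytic solution in a neighborhood of each point.
\end{enumerate}
On the other hand, for every $n\geq2$ and every finite $m\geq0$, there is a semialgebraic $2\times2$ matrix on $\R^n$ for which $C^m$ solvability has no pointwise criterion, even in the class of polynomial forcings.
\end{theorem}

As an illustration, let $a,b\geq1$ be integers, and consider in the plane
\[
-x_2^2\,F\leq x_1^{2a}-x_1^bx_2 .
\]
This is solvable near every point other than the origin. If $a\leq b$, then $F=1$ is a solution near the origin. Suppose $a>b$. The polynomial $P=1$ violates the inequality by at most $x_1^{2b}/4$, so the conditions of order $k<2b$ hold. The condition of order $2b$ fails: if $P\leq C$ near the origin, with $C>0$, then the violation on the curve $x_2=x_1^b/(2C)$ is at least $x_1^{2b}/(4C)-x_1^{2a}$. So the orders needed in (iii) cannot be bounded in terms of $A$ alone.

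They can be bounded when the forcing is semialgebraic. We state this for general constraints. For $x\in\R^n$, let $K(x)\subset\R^M$. We say that $K$ has \emph{complexity at most $d$} if its graph $\{(x,v):v\in K(x)\}$ is defined by a Boolean combination of sign conditions on $d$ polynomials of degree at most $d$. A \emph{selection} of $K$ is a map $F$ with $F(x)\in K(x)$ for all $x$ in its domain.

\begin{theorem}\label{thm:finite}
There is a computable function $r=r(n,M,d)$ with the following property. Let $K$ have closed values and complexity at most $d$, and suppose that $K$ has a $C^r$ selection on $\R^n$.
\begin{enumerate}
\item[(a)] Finitely many open semialgebraic sets cover $\R^n$, and $K$ has a Nash selection on each of them.
\item[(b)] If the values of $K$ are convex, then $K$ has a $C^\infty$ selection on $\R^n$.
\end{enumerate}
Moreover, for $K$ with closed convex values and with graph defined over $\Q$, the existence of a $C^\infty$ selection is decidable.
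\end{theorem}

The theorem applies to \eqref{eq:system} with semialgebraic $f$, to linear matrix inequalities, and to extension problems. For instance, a semialgebraic function with a nonnegative $C^r$ extension has a nonnegative $C^\infty$ extension.

In view of these results, one might hope to decide also whether a \emph{polynomial} solution exists. For equations with polynomial data this is the membership problem for modules, which is decidable. It is also decidable whether two semialgebraic sets can be separated by a polynomial \cite{AAB}. Our last theorem shows that general linear inequalities are different.

Recall that the \emph{preordering} generated by polynomials $g_1,\ldots,g_q$ consists of all sums $\sum_{\eps\in\{0,1\}^q}\sigma_\eps g_1^{\eps_1}\cdots g_q^{\eps_q}$, where each $\sigma_\eps$ is a sum of squares of real polynomials. The \emph{quadratic module} they generate consists of those sums that use only the terms with $\eps_1+\cdots+\eps_q\leq1$.

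\begin{theorem}\label{thm:poly}
\begin{enumerate}
\item[(a)] There is a matrix $A$ with entries in $\Z[x,y]$ such that no algorithm decides, given $f\in\Z[x,y]^N$, whether $AF\leq f$ on $\R^2$ for some $F\in\R[x,y]^M$.
\item[(b)] There are $g_1,\ldots,g_q\in\Z[x,y,z,w]$ such that no algorithm decides whether a given integer polynomial lies in the preordering they generate. The same holds for the quadratic module they generate.
\end{enumerate}
\end{theorem}

The membership problem for finitely generated quadratic modules in one variable was solved by Augustin \cite{Aug}. We are not aware of an earlier undecidability result in several commuting variables.

The closest precedents for the positive results concern equations. For linear equations with analytic coefficients, formal solvability implies smooth solvability by the division theorem of \L ojasiewicz and Malgrange \cite{Mal}. Bierstone, Milman and Paw\l ucki \cite{BMP} showed that a function on a closed semialgebraic set with $C^m$ extensions for all $m$ has a $C^\infty$ extension. Bierstone, Campesato and Milman \cite{BCM} produced semialgebraic $C^m$ solutions of linear equations from $C^{r(m)}$ solutions. These results rest on the linear structure of the solution set, and the first two allow arbitrary smooth data.

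The idea of our proof is as follows. Condition (iii) supplies approximate solutions $P_k$ of every order $k$. They need not be bounded or compatible with one another, so we take their limit in an ultrapower $R$ of $\R$. The limit is a power series over $R$ that satisfies the inequalities exactly along every formal arc. By curve selection and the Positivstellensatz, this fact is recorded by finitely many polynomial identities between power series. Artin's approximation theorems apply to these identities, and any convergent solution of them solves the inequalities.

The ultrapower method in approximation theory is due to Becker, Denef, Lipshitz and van den Dries \cite{BDLD}. Combining real spectra with approximation is a familiar technique in real algebra; see \cite{ABR}. The counterexample for finite $m$ is modeled on an equation of Epstein and Hochster \cite{EH}.

For Theorem \ref{thm:poly}, we use that a polynomial bounded on a strip depends on only one variable. Inequalities can therefore separate variables, and linear equations can then express the substitution $u(x)\mapsto u(x^a)$. This is enough to simulate the generalized Collatz maps of Conway \cite{Con}. The expressive power of separated variables is known from Becker's example \cite{Bec}, and undecidability for linear partial differential equations appears in \cite{DL}.

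Section \ref{sec:formal} passes from approximate solutions to formal ones, and Section \ref{sec:cert} constructs the polynomial identities. The positive part of Theorem \ref{thm:main} is proved in Section \ref{sec:positive}, and Theorem \ref{thm:finite} in Section \ref{sec:finite}. Section \ref{sec:sharp} contains the counterexample for finite $m$, and Section \ref{sec:poly} proves Theorem \ref{thm:poly}. We use freely the Tarski--Seidenberg theorem, semialgebraic choice and Nash stratification; see \cite{BCR}.

\section{Approximate and formal solutions}\label{sec:formal}

\subsection{Defect functions}

We write $\|\cdot\|$ for the maximum norm.

\begin{definition}
A \emph{defect function} is a semialgebraic function $\Phi:\R^n\times\R^L\to[0,\infty)$ such that
\begin{equation}\label{eq:lip}
|\Phi(x,w)-\Phi(x,w')|\leq\|w-w'\|\qquad\text{for all }x,w,w'.
\end{equation}
A \emph{solution} is a map $W$ with $\Phi(x,W(x))=0$ on its domain. For $k\geq1$, a polynomial $Q\in\cP_k^L$ is a \emph{solution of order $k$ at $y$} if for every $\eps>0$ there is $\rho>0$ such that
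\[
\Phi(x,Q(x))\leq\eps|x-y|^k\qquad\text{whenever }|x-y|<\rho.
\]
\end{definition}

No regularity in $x$ is required. The function $\Phi_A$ in \eqref{eq:Phi} is a defect function of $w=(v,b)$. If $K$ is semialgebraic with closed values, then $\min\{1,\dist(v,K(x))\}$ is a defect function whose solutions are the selections of $K$. Here the distance is taken in the maximum norm, and $\dist(v,\varnothing)=\infty$.

The same definitions make sense over any real closed field. For fixed $k$, being a solution of order $k$ is a first-order property of $y$ and the coefficients of $Q$.

\begin{lemma}\label{lem:taylor}
\begin{enumerate}
\item[(a)] If $W$ is a $C^k$ solution near $y$, then $J^k_yW$ is a solution of order $k$ at $y$.
\item[(b)] If $Q$ is a solution of order $k$ at $y$ and $1\leq j\leq k$, then $J^j_yQ$ is a solution of order $j$ at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $W-J^k_yW=o(|x-y|^k)$ and $Q-J^j_yQ=o(|x-y|^j)$, and both differences vanish at $y$. Apply \eqref{eq:lip}.
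\end{proof}

\subsection{Passage to the limit}

Let $R$ be a real closed field. The field $R'=\bigcup_qR((t^{1/q}))$ of Puiseux series is real closed, with $t$ positive and smaller than every positive element of $R$. An \emph{arc} is an element $\gamma\in(tR[[t]])^n$; the zero arc is allowed. For $g\in R[[x]]=R[[x_1,\ldots,x_n]]$, the substitution $g(\gamma)\in R[[t]]\subset R'$ is well defined.

\begin{definition}
Let $\Phi$ be a defect function over $R$. We call $\hat w\in R[[x]]^L$ a \emph{formal solution} if $\Phi(\gamma,\hat w(\gamma))=0$ in $R'$ for every arc $\gamma$.
\end{definition}

Fix a nonprincipal ultrafilter on $\N$. From now on, $R$ denotes the corresponding ultrapower of $\R$, and $[c_k]\in R$ is the class of a real sequence $(c_k)$. By \L o\'s's theorem, a first-order formula holds at $[c_k]$ exactly when the set of $k$ for which it holds at $c_k$ belongs to the ultrafilter. In particular $R$ is real closed.

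A \emph{family} of defect functions is a semialgebraic function $(\lambda,x,w)\mapsto\Phi_\lambda(x,w)$ such that each $\Phi_\lambda$ is a defect function.

\begin{lemma}[Formal limit]\label{lem:limit}
Let $\Phi_\lambda$ be a family of defect functions. For each $k\geq1$, let $Q_k=\sum_\alpha q_{k,\alpha}x^\alpha$ be a solution of order $k$ at $0$ for $\Phi_{\lambda_k}$. Then
\[
\hat w=\sum_\alpha[q_{k,\alpha}]\,x^\alpha\in R[[x]]^L
\]
is a formal solution for $\Phi_\lambda$, where $\lambda=[\lambda_k]$.
\end{lemma}

\begin{proof}
Fix $j\geq1$, and let $\hat w_j$ be the truncation of $\hat w$ in degree $j$. By Lemma \ref{lem:taylor}(b), $J^j_0Q_k$ is a solution of order $j$ for all $k\geq j$. By \L o\'s's theorem, $\hat w_j$ is a solution of order $j$ for $\Phi_\lambda$ over $R$. So there is a positive $\rho\in R$ such that
\begin{equation}\label{eq:orderj}
|x|<\rho\quad\Longrightarrow\quad\Phi_\lambda(x,\hat w_j(x))\leq|x|^j
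\end{equation}
for all $x\in R^n$. By Tarski--Seidenberg, \eqref{eq:orderj} and \eqref{eq:lip} remain true over $R'$.

Let $\gamma$ be an arc. Then $|\gamma|<t^{1/2}<\rho$. The components of $\hat w(\gamma)-\hat w_j(\gamma)$ lie in $t^{j+1}R[[t]]$, so they are at most $t^j$ in absolute value. Hence
\[
0\leq\Phi_\lambda(\gamma,\hat w(\gamma))\leq t^{j/2}+t^j.
\]
This holds for every $j$. Since a nonzero Puiseux series has finite order, $\Phi_\lambda(\gamma,\hat w(\gamma))=0$.
\end{proof}

\section{Sign certificates for power series}\label{sec:cert}

This section replaces the inequalities satisfied by a formal solution with equations.

\subsection{Curve selection and the Positivstellensatz}

The next lemma is the formal curve selection lemma; see \cite[Chapter VII]{ABR}. We need it over a nonarchimedean field, so we recall the proof.

\begin{lemma}\label{lem:curve}
Let $h,g_1,\ldots,g_s\in R[[x]]$. Suppose that some homomorphism from $R[[x]]$ to an ordered field sends $h$ to $0$ and each $g_i$ to a positive element. Then there is an arc $\gamma$ with $h(\gamma)=0$ and $g_i(\gamma)>0$ for all $i$.
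\end{lemma}

\begin{proof}
The image $B$ of the homomorphism is a complete Noetherian local domain with residue field $R$, and its fraction field is ordered. If $b$ is in the maximal ideal of $B$ and $c\in R$, then $1+cb$ is a square. So $|b|$ is smaller than every positive element of $R$. It follows that the convex hull $\mathcal V$ of $R$ in the fraction field is a valuation ring dominating $B$. Its residue field is ordered, and each unit of $\mathcal V$ has the same sign as its residue.

By Hironaka's theorem \cite{Hir}, there is a proper birational morphism $Y\to\Spec B$, with $Y$ regular, on which $g_1\cdots g_s$ has simple normal crossings. By properness, $\mathcal V$ dominates the local ring of a point $p\in Y$ in the closed fiber. For a suitable regular system of parameters $u_1,\ldots,u_c$ at $p$, we have
\[
g_i=e_i\,u_1^{\beta_{i1}}\cdots u_c^{\beta_{ic}},
\]
where the $e_i$ are units at $p$.

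The closure $V$ of $p$ is a variety over $R$. Its function field embeds in the residue field of $\mathcal V$, and so is ordered. Shrink $Y$ around $p$ so that it is affine, the $e_i$ are units on $Y$, the $u_j$ generate the ideal of $V$, and $V$ is regular. By the Artin--Lang theorem \cite[Chapter 4]{BCR}, there is an $R$-rational point $p'\in V$ such that each $e_i(p')$ has the same sign as $e_i$.

The $u_j$ extend to a regular system of parameters $u_1,\ldots,u_{c'}$ at $p'$, and the completed local ring at $p'$ is $R[[u_1,\ldots,u_{c'}]]$. Send $u_j$ to $\sgn(u_j)\,t$ for $j\leq c$, and to $0$ for $j>c$. The resulting map $R[[x]]\to R[[t]]$ is a local $R$-algebra homomorphism, so it is substitution of an arc. It kills $h$ and sends each $g_i$ to a positive element.
\end{proof}

We also use the abstract Positivstellensatz \cite[Proposition 4.4.1]{BCR}. It says that if $h,g_1,\ldots,g_s$ are elements of a commutative ring, and no homomorphism to an ordered field makes $h$ zero and all $g_i$ positive, then
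\begin{equation}\label{eq:psatz}
g^{2\beta}+\sum_{\eps\in\{0,1\}^s}g^\eps\sum_{l=1}^{l_0}z_{\eps l}^2+z_0h=0
\end{equation}
for some multi-index $\beta$, some $l_0$, and some elements $z_{\eps l},z_0$ of the ring. Here $g^\eps=g_1^{\eps_1}\cdots g_s^{\eps_s}$.

\begin{proposition}[Polynomial lifting]\label{prop:lift}
Let $\Phi$ be a defect function over a real closed subfield $R_0\subset R$, and let $\hat w\in R[[x]]^L$ be a formal solution. There is a finite system $E(x,w,z)$ of polynomials with coefficients in $R_0$, involving new variables $z$, such that
\begin{enumerate}
\item[(a)] $E(x,\hat w,\hat z)=0$ for some tuple $\hat z$ of elements of $R[[x]]$;
\item[(b)] at every point with coordinates in $R_0$, the equations $E(x,w,z)=0$ imply $\Phi(x,w)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\{\Phi>0\}$ is a finite union of sets of the form
\[
Z=\{(x,w):h(x,w)=0,\ g_1(x,w)>0,\ \ldots,\ g_s(x,w)>0\},
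\]
with polynomials $h,g_i$ over $R_0$. Fix one such $Z$. Since $\hat w$ is a formal solution, no arc $\gamma$ has $(\gamma,\hat w(\gamma))\in Z$. By Lemma \ref{lem:curve} and the Positivstellensatz, the power series $h(x,\hat w)$ and $g_i(x,\hat w)$ satisfy an identity \eqref{eq:psatz} in $R[[x]]$.

Let $E_Z(x,w,z)$ be the left side of \eqref{eq:psatz}, regarded now as a polynomial in $x$, $w$ and new variables $z_{\eps l},z_0$. It is strictly positive whenever $(x,w)\in Z$. Use separate new variables for each $Z$, and let $E$ be the list of the $E_Z$.
\end{proof}

\subsection{Approximation theorems}

Let $\R\{x\}$ be the ring of convergent power series, and let $\fm$ be the ideal generated by $x_1,\ldots,x_n$. We use the following known results.

\begin{theorem}\label{thm:artin}
\begin{enumerate}
\item[(a)] A finite system of polynomial equations with coefficients in $\R\{x\}$ that is solvable modulo $\fm^\beta$ for every $\beta$ is solvable in $\R\{x\}$.
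\item[(b)] A finite system of polynomial equations with coefficients in $R[x]$ that is solvable in $R[[x]]$ is solvable in the henselization of $R[x]_\fm$.
\end{enumerate}
\end{theorem}

In (a), the theorem of Pfister and Popescu \cite{PP} gives a solution in $\R[[x]]$, and Artin's theorem \cite{Art68} then gives a convergent one. Part (b) is \cite[Theorem 1.10]{Art69}.

\section{Proof of the positive part of Theorem \ref{thm:main}}\label{sec:positive}

We first prove a local statement, for which the constraints need not be linear or convex.

\begin{theorem}\label{thm:local}
Let $\Phi(x,v,b)$ be a defect function on $\R^n\times\R^{M+N}$, and let $f$ be an $\R^N$-valued real analytic germ at $y$. Suppose that for every $k\geq1$ there is $P_k\in\cP_k^M$ such that $(P_k,J^k_yf)$ is a solution of order $k$ at $y$. Then there is a real analytic germ $F$ at $y$ with $\Phi(x,F(x),f(x))=0$ near $y$.
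\end{theorem}

\begin{proof}
Translate so that $y=0$. Apply Lemma \ref{lem:limit} to the constant family $\Phi$ and the polynomials $(P_k,J^k_0f)$. Each coefficient of $J^k_0f$ is eventually independent of $k$. The formal solution therefore has the form $(\hat F,f)$, where $\hat F\in R[[x]]^M$ and $f$ is identified with its Taylor series.

Take $E$ from Proposition \ref{prop:lift}, with $R_0=\R$. Then
\begin{equation}\label{eq:lifted}
E(x,F,f(x),z)=0
\end{equation}
is a polynomial system in the unknowns $(F,z)$, with coefficients in $\R\{x\}$. It has a solution in $R[[x]]$.

For fixed $\beta$, solving \eqref{eq:lifted} modulo $\fm^\beta$ means solving finitely many real polynomial equations in finitely many Taylor coefficients of $F$ and $z$. These equations have a solution in $R$, and hence in $\R$. By Theorem \ref{thm:artin}(a), the system \eqref{eq:lifted} has a convergent solution $(F,z)$. Evaluating it at points near $0$ and using Proposition \ref{prop:lift}(b), we obtain $\Phi(x,F(x),f(x))=0$.
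\end{proof}

Now take $\Phi=\Phi_A$. Since $\Phi_A(x,\cdot,\cdot)$ is sublinear, each $\cS_k(y)$ is a convex cone. The definition \eqref{eq:Sk} is first-order in $(y,p)$, so it describes a semialgebraic set.

Clearly (i) implies (ii). If $F$ is a $C^k$ solution of \eqref{eq:system}, then Lemma \ref{lem:taylor}(a), applied to $(F,f)$, gives $J^k_yf\in\cS_k(y)$. So (ii) implies (iii). By Theorem \ref{thm:local}, (iii) implies (iv).

Finally, assume (iv). Choose a locally finite smooth partition of unity $(\chi_\nu)$, with $\chi_\nu\geq0$, such that the support of each $\chi_\nu$ lies in an open set carrying an analytic solution $F^\nu$. Then $F=\sum_\nu\chi_\nu F^\nu$ is smooth, and
\[
AF=\sum_\nu\chi_\nu AF^\nu\leq\sum_\nu\chi_\nu f=f.
\]
This proves (i) and completes the positive part of Theorem \ref{thm:main}. \qed

\begin{remark}
The equivalence of (i), (ii) and (iv) also holds when $A$ is real analytic rather than semialgebraic. To see this, include the entries of $A$ among the components of $f$ in Theorem \ref{thm:local}, and let $\Phi$ be the distance to the closed set $\{(v,A,b):Av\leq b\}$.

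The local solutions in (iv) cannot always be replaced by a global analytic one. On $\R$, the conditions that $F=0$ for $x\leq0$ and $F\geq x-1$ everywhere form a system of type \eqref{eq:system}. It has smooth solutions and no analytic solution.
\end{remark}

\section{Finite order for semialgebraic data}\label{sec:finite}

\subsection{A uniform local statement}

Let $\Phi_\lambda(x,v)$, with $v\in\R^M$, be a family of defect functions. Let $\cA_k$ be the set of $\lambda$ for which $\Phi_\lambda$ has a solution of order $k$ at $0$.

Let $\cN_k$ be the set of $\lambda$ for which there exist an integer $l$ with $M\leq l\leq M+k$, a polynomial map $G:\R^n\times\R^l\to\R^l$ of degree at most $k$, a point $u^0\in\R^l$, and $\delta,\rho>0$, such that the following holds.
\begin{quote}
For every $x$ with $|x|<\delta$, the equation $G(x,u)=0$ has exactly one solution $u$ with $|u-u^0|<\rho$. This solution satisfies $\det\partial_uG(x,u)\neq0$ and $\Phi_\lambda(x,u_1,\ldots,u_M)=0$.
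\end{quote}
We call $(l,G,u^0,\delta,\rho)$ a \emph{witness} for $\lambda$. Both $\cA_k$ and $\cN_k$ are defined by first-order formulas, and $\cN_k\subset\cN_{k+1}$. By the implicit function theorem, a witness gives a Nash solution near $0$.

\begin{proposition}\label{prop:uniform}
There is $r$ such that $\cA_r\subset\cN_r$. If the family is defined over $\Q$, then such an $r$ can be computed.
\end{proposition}

\begin{proof}
Suppose that for each $k$ there is $\lambda_k\in\cA_k\setminus\cN_k$, and put $\lambda=[\lambda_k]$. By Lemma \ref{lem:limit}, $\Phi_\lambda$ has a formal solution. Proposition \ref{prop:lift}, with $R_0=R$, gives a polynomial system $E(x,v,z)=0$ over $R$. By Theorem \ref{thm:artin}(b), it has a solution $(v,z)$ in the henselization of $R[x]_\fm$.

The henselization is the direct limit of the localizations of the rings $R[x,u]/(G)$ at $(0,u^0)$, where $G$ has as many components as $u$ and
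\begin{equation}\label{eq:etale}
G(0,u^0)=0,\qquad\det\partial_uG(0,u^0)\neq0.
\end{equation}
So $E=0$ has a solution in one such local ring. Each component of this solution is a fraction $a/b$ with $b(0,u^0)\neq0$. Adjoining a variable $u'$ and the equation $bu'=a$ preserves both the local ring and \eqref{eq:etale}. We may therefore assume that $v$ and $z$ are among the coordinates $u$, with $v=(u_1,\ldots,u_M)$.

There is then a polynomial $c$, with $c(0,u^0)\neq0$, such that each component of $cE$ lies in the ideal $(G)$. Hence $E$ vanishes at all zeros of $G$ near $(0,u^0)$, and so does $\Phi_\lambda$, by Proposition \ref{prop:lift}(b). The implicit function theorem for polynomial maps holds over $R$ by transfer. It provides $\delta,\rho\in R$ for which $(l,G,u^0,\delta,\rho)$ is a witness over $R$.

Thus $\lambda$ satisfies the formula defining $\cN_d$, for some $d$. By \L o\'s's theorem, $\lambda_k\in\cN_d$ for some $k\geq d$. This contradicts $\lambda_k\notin\cN_k$.

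If the family is defined over $\Q$, then each inclusion $\cA_k\subset\cN_k$ is a sentence that Tarski's algorithm decides. We test $k=1,2,\ldots$ until one of them holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

The maps $K$ of complexity at most $d$ form one semialgebraic family $K_\kappa$ defined over $\Q$. The parameter $\kappa$ records the coefficients of the polynomials and the index of one of finitely many Boolean formulas. For $\lambda=(\kappa,y)$, set
\[
\Phi_\lambda(x,v)=\min\{1,\dist(v,K_\kappa(y+x))\},
\]
and let $r$ be given by Proposition \ref{prop:uniform}.

Suppose that $K=K_\kappa$ has closed values and a $C^r$ selection. By Lemma \ref{lem:taylor}(a),
\begin{equation}\label{eq:all y}
(\kappa,y)\in\cA_r\qquad\text{for every }y\in\R^n.
\end{equation}
From here on we use only \eqref{eq:all y}. It implies that each $(\kappa,y)$ has a witness $(l,G_y,u^0(y),\delta(y),\rho(y))$, and we can choose this witness to depend semialgebraically on $y$. Partition $\R^n$ into finitely many Nash manifolds, on each of which $l$ is constant and the remaining data are Nash functions of $y$.

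Let $Y$ be one of these manifolds. It has an open semialgebraic neighborhood $U$ with a Nash retraction $\pi:U\to Y$ \cite[Section 8.9]{BCR}. The set
\[
U_Y=\{x\in U:|x-\pi(x)|<\delta(\pi(x))\}
\]
is open and semialgebraic, and it contains $Y$. For $x\in U_Y$, let $u(x)$ be the unique solution of
\[
G_{\pi(x)}(x-\pi(x),u)=0,\qquad|u-u^0(\pi(x))|<\rho(\pi(x)).
\]
The map $u$ is semialgebraic. It is smooth by the implicit function theorem and uniqueness. Since $K(x)$ is closed, the vanishing of $\Phi_{(\kappa,\pi(x))}$ means that $(u_1(x),\ldots,u_M(x))\in K(x)$. This proves (a).

If the values of $K$ are convex, a smooth partition of unity subordinate to the sets $U_Y$ gives (b). In that case $K$ has a $C^\infty$ selection if and only if \eqref{eq:all y} holds. For rational $\kappa$, this is a sentence that Tarski's algorithm decides. \qed

\begin{remark}
The proof gives no explicit bound for $r$. It must grow with $d$: the equation $|x|F=x^d$ on $\R$ has a $C^{d-2}$ solution but no $C^{d-1}$ solution.
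\end{remark}

\section{Sharpness of \texorpdfstring{$C^\infty$}{C-infinity} regularity}\label{sec:sharp}

We now prove the last assertion of Theorem \ref{thm:main}. Fix $n\geq2$ and a finite $m\geq0$. Put
\[
A(x)=\begin{pmatrix}x_2|x_2|&x_1^2x_2^{m+2}\\-x_2|x_2|&-x_1^2x_2^{m+2}\end{pmatrix},
\qquad
f(x)=\begin{pmatrix}x_1x_2^{m+2}\\-x_1x_2^{m+2}\end{pmatrix}.
\]
For this forcing, \eqref{eq:system} is the equation
\begin{equation}\label{eq:example}
x_2|x_2|\,F_1+x_1^2x_2^{m+2}F_2=x_1x_2^{m+2}.
\end{equation}

\begin{lemma}\label{lem:nosol}
Equation \eqref{eq:example} has no $C^m$ solution.
\end{lemma}

\begin{proof}
Let $F$ be a $C^m$ solution, and restrict it to the $(x_1,x_2)$-plane. For fixed $x_1\neq0$, as $x_2\to0$ through nonzero values,
\[
F_1(x_1,x_2)=c\,\sgn(x_2)\,x_2^m+o(|x_2|^m),\qquad c=x_1-x_1^2F_2(x_1,0).
\]
By Taylor's theorem, the expansions from the two sides agree through order $m$, so $c=0$. Thus $F_2(x_1,0)=1/x_1$, and $F_2$ is not continuous at the origin.
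\end{proof}

\begin{lemma}\label{lem:perturb}
For every $y\in\R^n$ and $k\geq1$, the polynomial forcing
\[
\tilde f=f+|x-y|^{2k}\,(1,1)
\]
admits a $C^m$ solution on $\R^n$.
\end{lemma}

\begin{proof}
By a partition of unity, it suffices to find a solution near each point. Let $\Sigma=\{x_1=x_2=0\}$. Near a point outside $\Sigma$, one of the maps $(0,1/x_1)$ and $(\sgn(x_2)x_1x_2^m,0)$ is smooth and solves \eqref{eq:example}. This suffices because $\tilde f\geq f$. At a point of $\Sigma$ other than $y$, both components of $\tilde f$ are positive, so $F=0$ is a solution nearby.

It remains to treat the point $y$ when $y\in\Sigma$. Work in the ball $|x-y|<1$, and set
\[
D=\bigl(x_2^2+|x-y|^{2k}\bigr)^{1/2},\qquad F_1=\frac{x_1x_2^{m+1}}{D},\qquad F_2=0,
\]
with $F_1(y)=0$. For $x\neq y$ we have $0\leq1-|x_2|/D\leq1-x_2^2/D^2=|x-y|^{2k}/D^2$. Therefore
\[
\bigl|\,x_2|x_2|F_1-x_1x_2^{m+2}\bigr|
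=|x_1||x_2|^{m+2}\Bigl(1-\frac{|x_2|}{D}\Bigr)\leq|x-y|^{2k}.
\]
So $AF\leq\tilde f$ in the ball, including at $y$, where both sides vanish.

The function $F_1$ is smooth away from $y$. The first derivatives of $D^2$ are $O(|x_2|+|x-y|^{2k-1})=O(D)$, and its higher derivatives are bounded. Hence $\partial^\alpha(D^2)=O(D^{2-|\alpha|})$ for all $\alpha$. The chain and product rules give
\[
\partial^\alpha(D^{-1})=O(D^{-1-|\alpha|}),\qquad\partial^\alpha(x_2^{m+1}/D)=O(D^{m-|\alpha|}).
\]
For $|\alpha|\leq m$, it follows that $\partial^\alpha F_1=O(|x_1|+D)$, which tends to $0$ as $x\to y$. Thus $F_1$ is of class $C^m$ across $y$.
\end{proof}

Suppose that some sets $\cS_k(y)$ form a pointwise criterion for $C^m$ solvability in the class of polynomial forcings. Fix $y$ and $k$, and take $\tilde f$ from Lemma \ref{lem:perturb}. Since $\tilde f$ admits a solution,
\[
J^k_yf=J^k_y\tilde f\in\cS_k(y).
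\]
So $f$ satisfies the criterion, contrary to Lemma \ref{lem:nosol}. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Polynomial solutions}\label{sec:poly}

In this section, $x$ and $y$ are the two coordinates of the plane, and $\N$ includes $0$.

\subsection{A functional equation}

The following lemma is a form of Conway's theorem \cite{Con}.

\begin{lemma}\label{lem:conway}
There are an integer $p\geq1$, a subset $H$ of $I=\{0,\ldots,p-1\}$, and integers $\alpha_i\geq1$, $\beta_i\geq0$ for $i\in I\setminus H$, with the following property. Define a partial map $\tau$ on $\N$ by
\[
\tau(pj+i)=\alpha_ij+\beta_i\qquad(j\in\N,\ i\in I\setminus H).
\]
Let $W$ be the set of $\ell\in\N$ whose orbit under $\tau$ terminates, that is, reaches a number with residue in $H$. Then $W$ is not recursive.
\end{lemma}

\begin{proof}
Take a register machine with undecidable halting problem \cite{Min}. Let its states be $0,\ldots,s-1$, and assign a different prime $p_\nu$ to each register. Encode the configuration with state $q$ and register contents $c_\nu$ by the number $sc+q$, where $c=\prod p_\nu^{c_\nu}$.

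Put $p=s\prod p_\nu$. The residue of $sc+q$ modulo $p$ determines the state and which registers are empty. On each nonhalting residue class, one step of the machine replaces $q$ by a fixed state and $c$ by a fixed one of $p_\nu c$, $c/p_\nu$ and $c$. This is a map of the stated form. Let $H$ consist of the halting classes.
\end{proof}

\begin{lemma}\label{lem:functional}
A number $\ell$ belongs to $W$ if and only if there are $u_0,\ldots,u_{p-1}\in\R[x]$ with
\begin{equation}\label{eq:functional}
\sum_{i\in I}x^iu_i(x^p)-\sum_{i\in I\setminus H}x^{\beta_i}u_i(x^{\alpha_i})=x^\ell.
\end{equation}
In that case the $u_i$ can be chosen with all coefficients in $\{0,1\}$.
\end{lemma}

\begin{proof}
Define a linear map $T$ on $\R[x]$ by $Tx^j=x^{\tau(j)}$ if $\tau(j)$ is defined, and $Tx^j=0$ otherwise. Every polynomial is uniquely of the form $u=\sum_ix^iu_i(x^p)$, and \eqref{eq:functional} says that $u-Tu=x^\ell$.

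If $\ell\in W$, its orbit is finite and has no repetitions. The sum $u$ of the monomials $x^j$, over $j$ in the orbit, is then a solution.

Define a linear functional $\mu$ by $\mu(x^j)=0$ for $j\in W$ and $\mu(x^j)=1$ for $j\notin W$. Then $\mu\circ T=\mu$. So $u-Tu=x^\ell$ implies $\mu(x^\ell)=0$, that is, $\ell\in W$.
\end{proof}

\subsection{Separating variables by inequalities}

\begin{lemma}\label{lem:strip}
For $U\in\R[x,y]$, consider the two equations
\begin{equation}\label{eq:strip}
2\pm U=S_\pm+(1-4y^2)S'_\pm .
\end{equation}
\begin{enumerate}
\item[(a)] If they hold with polynomials $S_\pm,S'_\pm$ that are nonnegative on $\R^2$, then $U\in\R[y]$.
\item[(b)] If $U\in\R[y]$ has all coefficients in $\{0,1\}$, then they hold with sums of squares $S_\pm,S'_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), we have $|U|\leq2$ on the strip $|y|\leq\frac12$. A bounded polynomial in $x$ is constant, so $\partial_xU$ vanishes on the strip, and hence everywhere.

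For (b), let $\mathcal Q$ be the quadratic module generated by $1-4y^2$. With $\zeta=(2y)^j$, we have
\[
2(1\pm\zeta)=(1\pm\zeta)^2+(1-4y^2)\sum_{0\leq l<j}(2y)^{2l}.
\]
So $2^{-j}\pm y^j\in\mathcal Q$. Sum over the exponents $j$ that occur in $U$, and use $\sum_{j\geq0}2^{-j}=2$.
\end{proof}

\begin{proposition}\label{prop:encode}
There are vectors $c_1,\ldots,c_q,b\in\Z[x,y]^L$ such that, with $b_\ell=b+(x^\ell,0,\ldots,0)$, the following are equivalent for every $\ell\in\N$.
\begin{enumerate}
\item[(i)] $\ell\in W$.
\item[(ii)] $b_\ell=\sum_\nu\sigma_\nu c_\nu$ for some sums of squares $\sigma_\nu\in\R[x,y]$.
\item[(iii)] $b_\ell=\sum_\nu\sigma_\nu c_\nu$ for some $\sigma_\nu\in\R[x,y]$ that are nonnegative on $\R^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the following linear equations for unknown polynomials $U_i,V_i,Q_i,V_i',Q_i'\in\R[x,y]$:
\begin{align}
\sum_{i\in I}x^iV_i-\sum_{i\in I\setminus H}x^{\beta_i}V_i'&=x^\ell,\label{eq:enc1}\\
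U_i-V_i&=(y-x^p)Q_i&&(i\in I),\label{eq:enc2}\\
U_i-V_i'&=(y-x^{\alpha_i})Q_i'&&(i\in I\setminus H).\label{eq:enc3}
\end{align}
Add a copy of \eqref{eq:strip} for each $U_i$. For each $V_i$ and each $V_i'$, add a copy of \eqref{eq:strip} with $x$ and $y$ exchanged. Each copy has its own unknowns $S_\pm,S_\pm'$.

Now write each of $U_i,V_i,Q_i,V_i',Q_i'$ as a difference of two new unknowns. Let $\sigma_1,\ldots,\sigma_q$ list these new unknowns together with all the $S_\pm,S_\pm'$. The system takes the form $\sum_\nu\sigma_\nu c_\nu=b_\ell$, with $c_\nu$ and $b$ independent of $\ell$.

Assume (i), and take $u_i$ from Lemma \ref{lem:functional} with coefficients in $\{0,1\}$. Set
\[
U_i=u_i(y),\qquad V_i=u_i(x^p),\qquad V_i'=u_i(x^{\alpha_i}).
\]
Then \eqref{eq:enc1} holds, and \eqref{eq:enc2} and \eqref{eq:enc3} hold for suitable polynomials $Q_i,Q_i'$. Lemma \ref{lem:strip}(b) supplies the $S_\pm,S_\pm'$. Every polynomial $P$ is a difference of two squares, since $4P=(P+1)^2-(P-1)^2$. This proves (ii), which implies (iii).

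Assume (iii). By Lemma \ref{lem:strip}(a), we have $U_i=u_i(y)$ for some univariate $u_i$, and $V_i,V_i'\in\R[x]$. Substituting $y=x^p$ in \eqref{eq:enc2} and $y=x^{\alpha_i}$ in \eqref{eq:enc3} gives $V_i=u_i(x^p)$ and $V_i'=u_i(x^{\alpha_i})$. So \eqref{eq:enc1} becomes \eqref{eq:functional}, and $\ell\in W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}

Let $C$ be the matrix with columns $c_1,\ldots,c_q$. Condition (iii) of Proposition \ref{prop:encode} says that
\[
\begin{pmatrix}C\\-C\\-\mathrm{Id}_q\end{pmatrix}F\leq\begin{pmatrix}b_\ell\\-b_\ell\\0\end{pmatrix}
\qquad\text{on }\R^2
\]
has a polynomial solution $F$. The matrix does not depend on $\ell$, and $W$ is not recursive. This proves (a).

For (b), fix an odd integer $e\geq L$, and define an injective $\R[x,y]$-linear map
\[
\iota:\R[x,y]^L\to\R[x,y,z,w],\qquad\iota(a_1,\ldots,a_L)=\sum_{l=1}^La_l\,z^lw^{e-l}.
\]
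Put $g_\nu=\iota(c_\nu)$. If $\ell\in W$, then Proposition \ref{prop:encode}(ii) shows that $\iota(b_\ell)$ lies in the quadratic module generated by the $g_\nu$, and therefore in the preordering.

Conversely, suppose that
\[
\iota(b_\ell)=\sigma_0+\sum_\nu\sigma_\nu g_\nu+\sum_{|\eps|\geq2}\sigma_\eps g^\eps,
\]
where all the $\sigma$'s are sums of squares. Grade polynomials by their degree in $(z,w)$. The left side and the $g_\nu$ are homogeneous of degree $e$, so $\sigma_0$ has no terms of degree less than $e$. Since $\sigma_0\geq0$, its part of degree $e$ is nonnegative. As $e$ is odd, that part is zero. The last sum has no terms of degree less than $2e$. Comparing the parts of degree $e$ and using the injectivity of $\iota$, we obtain
\[
b_\ell=\sum_\nu\sigma_\nu(x,y,0,0)\,c_\nu .
\]
By Proposition \ref{prop:encode}, $\ell\in W$. So membership of $\iota(b_\ell)$ in either the preordering or the quadratic module is equivalent to $\ell\in W$. \qed

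\begin{remark}
For a given degree bound, the existence of a solution in Theorem \ref{thm:poly}(a) is decidable by Tarski's algorithm. So the least degree of a solution has no computable bound in terms of $f$. Lemma \ref{lem:strip} uses an unbounded domain of dimension at least two. Our arguments do not settle the decidability of polynomial solvability on $\R$ or on compact sets, or of global Nash solvability.
\end{remark}

\end{document}
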